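\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A trigonometric identity and low-lying zeros of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M06, 11M26}
\keywords{Dirichlet $L$-functions, low-lying zeros, trigonometric polynomials}

\begin{abstract}
We give a short proof of Zhao's conditional estimates for the height of the lowest zero of a Dirichlet $L$-function and for the number of zeros up to a slightly greater height. It consists of one application of Perron's formula and the double-angle formula for the cosine. Zhao's bounds for the order of vanishing at the central point and for the lowest non-real zero follow in a few lines. A variant of the argument lowers the second-order constant in the two height bounds from $\log 4+1$ to $\log 9$.
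\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\chi$ be a primitive Dirichlet character to a large modulus $q$, and put
\[
\ell:=\log\log q.
\]
Under the generalized Riemann hypothesis (GRH) the non-trivial zeros of $L(s,\chi)$ have the form $\frac12+i\gamma$ with $\gamma$ real. We always count them with multiplicity. As in \cite{Zhao}, we write $|\gamma_\chi|$ for the least value of $|\gamma|$, $|\wt{\gamma_\chi}|$ for its least non-zero value, and $n_\chi$ for the order of vanishing of $L(s,\chi)$ at $s=\frac12$.

\subsection{Earlier estimates}
Siegel \cite{Sie} proved unconditionally that there is a non-real zero of height $O(1/\log\ell)$. On GRH, Omar \cite{Oma} obtained $|\wt{\gamma_\chi}|\ll 1/\ell$ and $n_\chi\ll(\log q)/\ell$ by inserting into Weil's explicit formula test functions whose transforms have a prescribed sign. This is the positivity technique, first used for discriminants of number fields (see \cite{Odl}). Goldston and Gonek \cite{GG} combined the explicit formula with the Beurling--Selberg functions to bound gaps and multiplicities of zeta zeros. Carneiro, Chandee and Milinovich \cite{CCM} treated general $L$-functions by such extremal functions, and their results give
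\[
|\gamma_\chi|\leq \frac{\pi}{2\ell}+O\left(\frac{\log\ell}{\ell^2}\right),
\qquad
n_\chi\leq \frac{\log q}{2\ell}+O\left(\frac{\log q\,\log \ell}{\ell^2}\right).
\]

Zhao \cite[Theorems 1--3]{Zhao} replaced these error terms by explicit second-order terms, and also counted the zeros up to a slightly greater height. The proof in \cite{Zhao} applies Weil's formula to a two-parameter family of test functions extending Omar's (see also \cite{HR}). It estimates the archimedean integral and the prime sum for this family, inverts a transcendental inequality to bound $|\gamma_\chi|$, and optimizes the parameters a second time to count zeros. A further test function, built by convolution, handles $|\wt{\gamma_\chi}|$.

\subsection{Statement of results}
Our aim is to reach the same conclusions by a shorter route. Weil's formula and the family of test functions are not needed, and both assertions of \cite[Theorem 1]{Zhao} come out of a single inequality.

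\begin{theorem}\label{thm:main}
Assume GRH and fix $C_0>0$. Uniformly for $|\tau|\leq 1$ and $0\leq C\leq C_0$, the number of non-trivial zeros of $L(s,\chi)$ with
\[
|\gamma-\tau|<\frac{\pi}{2\ell}+\frac{\pi C}{2\ell^2}
\]
is at least
\begin{equation}\label{eq:count}
\left(\frac{\pi^2}{8}(C-\log 4-1)+O\left(\frac1\ell\right)\right)\frac{\log q}{\ell^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:lowest}
|\gamma_\chi|\leq \frac{\pi}{2\ell}+\frac{\pi(\log 4+1)}{2\ell^2}+O\left(\frac{1}{\ell^3}\right).
\end{equation}
\end{theorem}

The case $\tau=0$ is \cite[Theorem 1]{Zhao}, with $O(1/\ell)$ in place of $o(1)$ in \eqref{eq:count}. We also recover \cite[Theorems 2 and 3]{Zhao}:

\begin{theorem}\label{thm:order}
On GRH,
\[
n_\chi\leq \frac{\log q}{2\ell}+\frac{(\log 4+1)\log q}{2\ell^2}+O\left(\frac{\log q}{\ell^3}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:nonreal}
On GRH,
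\[
|\wt{\gamma_\chi}|\leq \frac{\pi}{\ell}+\frac{\pi(\log 4+1)}{\ell^2}+O\left(\frac{1}{\ell^3}\right).
\]
\end{theorem}

The last result is not used for the other three. It shows that the constant $\log 4+1=2.386\ldots$ in the two height bounds can be replaced by $\log 9=2.197\ldots$.

\begin{theorem}\label{thm:nine}
Assume GRH. If $q$ is sufficiently large, then for every $|\tau|\leq1$ there is a non-trivial zero with $|\gamma-\tau|<\frac{\pi}{2(\ell-\log 9)}$. Hence
\[
|\gamma_\chi|<\frac{\pi}{2(\ell-\log 9)},\qquad |\wt{\gamma_\chi}|<\frac{\pi}{\ell-\log 9}.
\]
\end{theorem}

We consider one $L$-function at a time, and do not discuss the results of \cite{Zhao} on families.

\section{Preliminaries and a lemma}\label{sec:prelim}

\subsection{Standard facts}
Only the following textbook results are quoted; see \cite[Chapters 9, 16, 18 and 19]{Dav}. Let $\delta\in\{0,1\}$ be given by $\chi(-1)=(-1)^\delta$.
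\begin{enumerate}[label=(\alph*)]
\item The trivial zeros of $L(s,\chi)$ are simple and lie at $s=-\delta,-\delta-2,\dots$. The non-trivial zeros satisfy $\sum_\gamma(1+\gamma^2)^{-1}<\infty$.
\item For each integer $m\geq2$ there is $T_m\in[m,m+1]$ such that $\frac{L'}{L}(s,\chi)\ll\log^2(qm)$ on the boundary of the rectangle $-m-\frac12\leq\Re s\leq\frac32$, $|\Im s|\leq T_m$.
\item By the functional equation, $(q/\pi)^{s/2}\Gamma(\frac{s+\delta}{2})L(s,\chi)$ has constant argument modulo $\pi$ on the critical line, so its logarithmic derivative is purely imaginary there. Thus, if $|v|\leq2$ and $L(\frac12+iv,\chi)\neq0$,
\[
\Re\frac{L'}{L}\left(\tfrac12+iv,\chi\right)=-\tfrac12\log q+O(1).
\]
\item With $\Lambda$ the von Mangoldt function, the prime number theorem and partial summation give $\sum_{n\leq x}\Lambda(n)/\sqrt n=2\sqrt x+O(\sqrt x/\log 2x)$ for $x\geq1$.
\end{enumerate}

\subsection{Overview of the argument}
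Given $|\tau|\leq1$ and $0\leq t\leq1$, we write $u=\gamma-\tau$ and study
\[
D(y):=\sum_\gamma\frac{\cos uy-\cos ty}{t^2-u^2}.
\]
Here and below, quotients of the form $0/0$ are defined by continuity. Perron's formula evaluates $D(y)$, but its terms oscillate in sign. If we square the numerators, then only zeros with $|u|<t$ can contribute positively. The new sum is just a linear combination of $D(2y)$ and $D(y)$, because
\begin{equation}\label{eq:trig}
2(\cos a-\cos b)^2=(\cos 2a-\cos 2b)-4\cos b\,(\cos a-\cos b).
\end{equation}

This device is modelled on de la Vall\'ee Poussin's use of $3+4\cos a+\cos 2a$, which is the case $b=\pi$ of \eqref{eq:trig}. When $ty=\pi/2$, the resulting weight is a rescaling of $\cos^2(\pi x)/(1-4x^2)$, the known extremal function in Logan's problem (see \cite{GIT, CIR}). Detecting zeros by the sign of a weight, while bounding the prime sum trivially, is the strategy of \cite{Oma, Zhao}. Letting the centre $\tau$ vary is as in \cite{GG}.

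\subsection{The lemma}
The following is a variant of the classical formulas for $\sum_{n\leq x}\Lambda(n)n^{-s}$ (compare \cite[Chapter XIV]{Tit}). We prove it directly.

\begin{lemma}\label{lem:D}
Assume GRH. For $|\tau|\leq1$, $0\leq t\leq1$ and $y\geq1$,
\[
D(y)=\frac{\sin ty}{2t}\log q+E(y),\qquad |E(y)|\leq\left(4+O\left(\frac1y\right)\right)e^{y/2},
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
By (a), the series $D(y)$ converges uniformly in $t\in[0,1]$. By continuity we may therefore assume that $t>0$ and that neither of $\tau\pm t$ is the ordinate of a zero. Put $s_0=\frac12+i\tau$ and
\[
I=-\frac{1}{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{L'}{L}(s_0+w,\chi)\,\frac{e^{yw}-\cos ty}{w^2+t^2}\md w.
\]
The integral $\frac{1}{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{vw}(w^2+t^2)^{-1}\md w$ equals $(\sin tv)/t$ for $v>0$ and $0$ for $v\leq0$. Integrating the absolutely convergent Dirichlet series term by term gives
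\[
I=\sum_{n\leq e^y}\frac{\Lambda(n)\chi(n)}{n^{s_0}}\,\frac{\sin t(y-\log n)}{t}.
\]
Since $|\sin x|\leq|x|$, it follows from (d) that
\[
|I|\leq\sum_{n\leq e^y}\frac{\Lambda(n)}{\sqrt n}(y-\log n)
=\int_0^y\sum_{n\leq e^v}\frac{\Lambda(n)}{\sqrt n}\md v
=\left(4+O\left(\frac1y\right)\right)e^{y/2}.
\]

Now move the contour to the left. The second factor of the integrand is $O_y(|w|^{-2})$ for $\Re w\leq1$ and $|w|\geq2$, so by (b), $I$ is the sum of the residues. There are three kinds.
\begin{itemize}
\item The non-trivial zeros give poles at $w=iu$. The real parts of their residues add up to $-D(y)$.
\item At $w=\pm it$ the residue is $-\frac{\sin ty}{2t}\frac{L'}{L}(s_0\pm it,\chi)$. By (c), the two real parts add up to $\frac{\sin ty}{2t}\log q+O(y)$.
\item A trivial zero $s=-k$ contributes at most $2(k+\frac12)^{-2}$ in modulus, so these residues add up to $O(1)$.
\end{itemize}
Hence $E(y)=-\Re I+O(y)$, and the lemma follows.
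\end{proof}

\section{Estimates for the lowest zeros: Proofs of Theorems~\ref{thm:main}--\ref{thm:nonreal}}

\subsection{Counting zeros and bounding \texorpdfstring{$|\gamma_\chi|$}{the lowest zero}: Proof of Theorem~\ref{thm:main}}\label{subsec:main}

Implied constants may depend on $C_0$. Set
\[
t=\frac{\pi}{2\ell}+\frac{\pi C}{2\ell^2},\qquad y=\ell-\log 4,\qquad c=\cos ty.
\]
Then $2ty=\pi+\pi(C-\log4)/\ell+O(\ell^{-2})$, so that
\[
c=O(1/\ell),\qquad -\frac{\sin 2ty}{2t}=C-\log 4+O(1/\ell).
\]
As $e^y=\frac14\log q$, Lemma~\ref{lem:D} gives $|E(2y)|\leq(1+O(1/\ell))\log q$ and $E(y)\ll\sqrt{\log q}$. Using \eqref{eq:trig} and $4c\sin ty=2\sin 2ty$, we obtain
\begin{align}
2\sum_\gamma\frac{(\cos uy-c)^2}{t^2-u^2}
&=D(2y)-4cD(y)\notag\\
&=-\frac{\sin 2ty}{2t}\log q+E(2y)-4cE(y)\notag\\
&\geq\bigl(C-\log 4-1+O(1/\ell)\bigr)\log q.\label{eq:key}
\end{align}

The terms with $|u|\geq t$ are at most $0$. For the others, note that $ty\leq\pi$, and that $\cos\sqrt v$ is decreasing and convex on $[0,\pi^2]$ because $(\sin x)/x$ is positive and decreasing on $(0,\pi)$. Thus for $|u|<t$ we have $0\leq\cos uy-c\leq(1-c)(1-u^2/t^2)$, and so
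\[
\frac{2(\cos uy-c)^2}{t^2-u^2}\leq\frac{2(1-c)^2}{t^2}=\left(\frac{8}{\pi^2}+O(1/\ell)\right)\ell^2.
\]
Dividing \eqref{eq:key} by this bound proves \eqref{eq:count}.

Finally, take $C_0=3$ and $C=\log4+1+K/\ell$. If the absolute constant $K$ is large enough, then \eqref{eq:count} is positive for all large $q$. So for every $|\tau|\leq1$ there is a zero with
\begin{equation}\label{eq:tstar}
|\gamma-\tau|<t_*:=\frac{\pi}{2\ell}+\frac{\pi(\log4+1)}{2\ell^2}+\frac{\pi K}{2\ell^3}.
\end{equation}
The case $\tau=0$ is \eqref{eq:lowest}. \qed

\begin{remark}
The origin of the constant is visible in \eqref{eq:key}. For $2ty$ near $\pi$, the main term is about $(y-\frac{\pi}{2t})\log q$, and the primes cost at most about $4e^y$. The maximum of $y-4e^y/\log q$ is $\ell-\log4-1$, attained at our value of $y$.
\end{remark}

\subsection{Bounding \texorpdfstring{$n_\chi$}{the order of vanishing}: Proof of Theorem~\ref{thm:order}}
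For $t=\tau=0$ the terms of $D(y)$ are $(1-\cos\gamma y)/\gamma^2\geq0$. This is the Fej\'er kernel, and the argument is that of \cite{Oma, Zhao}. Each zero at $\frac12$ contributes $y^2/2$, so Lemma~\ref{lem:D} with $y=2(\ell-\log4)$ gives
\[
n_\chi\leq\frac{2D(y)}{y^2}\leq\frac{\log q}{2(\ell-\log4)}+\frac{(1+O(1/\ell))\log q}{2(\ell-\log4)^2}.
\]
Expanding in powers of $1/\ell$ yields the theorem. \qed

\subsection{Bounding \texorpdfstring{$|\wt{\gamma_\chi}|$}{the lowest non-real zero}: Proof of Theorem~\ref{thm:nonreal}}
Taking $\tau=t_*$ in \eqref{eq:tstar} produces a zero with $0<\gamma<2t_*$. \qed

\section{A smaller second-order constant: Proof of Theorem~\ref{thm:nine}}

We replace the square in \S\ref{subsec:main} by another non-negative cosine sum vanishing at $\pm t$. Let $y=2(\ell-\log9)$, $t=\pi/y$ and
\begin{align*}
p(u)&=(1+\cos yu)(1+\cos3u)\\
&=1+\cos 3u+\cos yu+\tfrac12\cos(y+3)u+\tfrac12\cos(y-3)u.
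\end{align*}
Then $p\geq0$, and $p$ has double zeros at $\pm t$. Writing $p(u)=p(u)-p(t)$, we find
\[
\sum_\gamma\frac{p(u)}{t^2-u^2}=D(3)+D(y)+\tfrac12D(y+3)+\tfrac12D(y-3).
\]
Apply Lemma~\ref{lem:D} to each term on the right. Since $\sin ty=0$ and $\sin t(y\pm3)=\mp\sin3t$, the main terms add up to
\[
\frac{\sin3t}{2t}\log q=\left(\tfrac32+o(1)\right)\log q.
\]
Since $e^{y/2}=\frac19\log q$, the remainders add up to at most
\[
\left(\tfrac49\left(1+\cosh\tfrac32\right)+o(1)\right)\log q
\]
in modulus. Now $\cosh\frac32=2.352\ldots<\frac{19}{8}$, so $\frac49(1+\cosh\frac32)<\frac32$. The sum over zeros is therefore positive for large $q$, uniformly in $|\tau|\leq1$, and some zero must have $|u|<t$. The two height bounds are the cases $\tau=0$ and $\tau=t$. \qed

\begin{thebibliography}{99}

\bibitem{CCM} E. Carneiro, V. Chandee and M. B. Milinovich, \emph{A note on the zeros of zeta and $L$-functions}, Math. Z. \textbf{281} (2015), 315--332.

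\bibitem{CIR} E. Carneiro, T. Ismoilov and A. P. Ramos, \emph{Sign uncertainty and de Branges spaces}, arXiv:2408.01186.

\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{GG} D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{39} (2007), 482--486.

\bibitem{GIT} D. V. Gorbachev, V. I. Ivanov and S. Yu. Tikhonov, \emph{Uncertainty principles for eventually constant sign bandlimited functions}, arXiv:1904.11328.

\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

\bibitem{Odl} A. M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

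\bibitem{Oma} S. Omar, \emph{Non-vanishing of Dirichlet $L$-functions at the central point}, in: Algorithmic Number Theory, Lecture Notes in Comput. Sci. 5011, Springer, 2008, 443--453.

\bibitem{Sie} C. L. Siegel, \emph{On the zeros of the Dirichlet $L$-functions}, Ann. of Math. (2) \textbf{46} (1945), 409--422.

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Zhao} T. Zhao, \emph{The positivity technique and low-lying zeros of Dirichlet $L$-functions}, arXiv:2503.15832.

\end{thebibliography}

\end{document}
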